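\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\def\calI{\mathcal{I}}

\title{\LARGE Simpler Algorithms for the Bichromatic Two-Center Problem\\ for Pairs of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-0.5in}
\begin{abstract}
In the bichromatic two-center problem, each of $n$ given pairs of points in the plane must be split into a red point and a blue point, so that the two color classes fit in two congruent disks of the least possible radius.
Wang and Xue solved the problem exactly in $O(n^2\log^2 n)$ time.
We give a short proof of this bound.
For a given radius, we list $O(n)$ candidate centers by sweeping circles, and show that two of the candidates form a solution whenever one exists.
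A single parametric search then finds the optimal radius.
We also give a short proof of their $O(n+(1/\varepsilon)^3\log^2(1/\varepsilon))$ bound for $(1+\varepsilon)$-approximation.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $S$ be a set of $n$ pairs of points in the plane.
A \emph{coloring} of $S$ makes one point of each pair red and the other blue.
The \emph{bichromatic 2-center problem} asks for the least radius $r^*$ such that, for some coloring, one disk of radius $r^*$ contains the red points and another contains the blue points.

Arkin et al.~\cite{Arkin} introduced the problem and solved it in $O(n^3\log^2 n)$ time.
Wang and Xue~\cite{WangXue} lowered this to $O(n^2\log^2 n)$, and gave a $(1+\varepsilon)$-approximate algorithm of $O(n+(1/\varepsilon)^3\log^2(1/\varepsilon))$ time.
To our knowledge these are still the best bounds (see also~\cite{Lee}).
In this paper, we obtain both bounds by simpler deterministic algorithms.

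The exact algorithm of~\cite{WangXue} builds the star-shaped regions of~\cite{Arkin}, which are intersections of unions of two disks.
It has two parametric searches, both based on farthest Voronoi diagrams.
The second evaluates one entry of a matrix of restricted subproblems, and is called from a matrix searching procedure.
Our algorithm needs no such regions, diagrams, or matrix, and makes no general position assumption.
The reason is that the pairs constrain each disk separately, and this constraint can be checked with a counter while the disk rotates about an input point.
What remains is a covering problem, in which all but $O(n)$ centers can be discarded.
Parametric search is used once, as a black box.

\paragraph{Related Work.}
Several of our ingredients come from the ordinary planar 2-center problem, which Cho et al.~\cite{Cho} solved in optimal $O(n\log n)$ time.
The division into a distant case and a nearby case goes back to Sharir~\cite{Sharir}, Eppstein~\cite{Eppstein}, and Chan~\cite{Chan}, and is also followed in~\cite{WangXue}.
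So does the idea of guessing a subset of one disk in the first case, and a common point of the two disks in the second.
Pushing the disks together, as in Lemma~\ref{lem:tight}, is an argument from~\cite{Sharir,Cho}.
Sweeping the circles centered at the input points is classical (see, e.g.,~\cite{ChazelleLee}), and Agarwal and Sharir~\cite{AgarwalSharir} applied parametric search to the arrangement of these circles.
Lemma~\ref{lem:good} was observed by Wang and Xue~\cite{WangXue}, who use it in their approximation algorithm; Lee et al.~\cite{Lee} use its analogue for strips.
Our contribution is to base the exact algorithm on this observation and on one short list of centers that serves both cases.

\paragraph{Outline.}
Section~\ref{sec:pre} fixes the notation and states the two standard tools that we cite.
Section~\ref{sec:exact} proves the exact bound.
Section~\ref{sec:approx}, which is independent of it, proves the approximation bound.

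\section{Preliminaries}
\label{sec:pre}

We work in the real RAM model with square roots; Section~\ref{sec:approx} also uses the floor function, as do~\cite{Arkin,WangXue}.
Let $P$ be the set of points that occur in $S$, and fix one pair $(p_0,q_0)\in S$.
Pairs may share points, and the two points of a pair may coincide.

Write $D_r(c)$ for the closed disk of radius $r$ centered at $c$, and $C_r(c)$ for its boundary circle.
For a point set $A$, let $\calI_r(A)=\bigcap_{a\in A}D_r(a)$; this is the set of centers $c$ with $A\subseteq D_r(c)$.
We omit the subscript when $r$ is fixed.

Two centers $(c_1,c_2)$ form a \emph{solution} of radius $r$ if, for some coloring, $D(c_1)$ contains the red points and $D(c_2)$ contains the blue points.
A center $c$ is \emph{good} if $D(c)$ contains at least one point of every pair.

\begin{lemma}\label{lem:good}
$(c_1,c_2)$ is a solution if and only if both centers are good and $P\subseteq D(c_1)\cup D(c_2)$.
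\end{lemma}
\begin{proof}
The conditions are clearly necessary.
Suppose they hold, and consider a pair $(p,q)$.
If both points lie in both disks, color them either way.
Otherwise we may assume by symmetry that $p\notin D(c_2)$.
Then $p\in D(c_1)$ because $P$ is covered, and $q\in D(c_2)$ because $c_2$ is good.
\end{proof}

The first tool computes an intersection of congruent disks.

\begin{lemma}[Hershberger and Suri~\cite{HershbergerSuri}]\label{lem:hs}
For a set $A$ of $m$ points, the convex set $\calI_r(A)$ is bounded by $O(m)$ circular arcs and can be computed in $O(m\log m)$ time.
\end{lemma}

By binary search on its boundary, we can then intersect $\calI_r(A)$ with a horizontal line, and hence test whether it contains a given point, in $O(\log m)$ time.

The second tool is Cole's version of Megiddo's parametric search~\cite{Megiddo}.

\begin{lemma}[Cole~\cite{Cole}]\label{lem:cole}
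Suppose that an oracle decides, for any $r>0$, whether $r\geq r^*$, where $r^*>0$ is unknown.
Let $f_1,\dots,f_N$ be real functions on $(0,\infty)$.
Suppose that for any $i,j$ we can compute in $O(1)$ time $O(1)$ breakpoints that cut $(0,\infty)$ into open intervals on which the sign ($-$, $0$, or $+$) of $f_i-f_j$ is constant.
Then, with $O(\log N)$ oracle calls and $O(N\log N)$ additional time, we can find $r_1<r^*\leq r_2\leq\infty$ such that every $f_i-f_j$ has constant sign on $(r_1,r_2)$.
\end{lemma}

This is the result of sorting the values $f_i(r)$ for $r$ just below $r^*$ by Cole's method, with ties broken by index.
The final interval $(r_1,r_2)$ contains no breakpoint of any comparison made.
Since neighbors in the sorted order are always compared, all other signs follow by transitivity.

\section{The Exact Algorithm}
\label{sec:exact}

Our main task is the decision problem: given $r>0$, find a solution of radius $r$ or report that there is none.
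We will compute a list of $O(n)$ good centers such that, if a solution exists, then two centers of the list form one.
One part of the list is meant for solutions whose centers are far apart (Section~\ref{sec:dist}), and another for solutions whose centers are close (Section~\ref{sec:near}).
Section~\ref{sec:search} searches the list and then computes $r^*$.

Fix $r$.
If $\calI(P)\neq\emptyset$, then any point of $\calI(P)$, taken twice, is a solution.
We test this by Lemma~\ref{lem:hs}, and assume from now on that \emph{no disk of radius $r$ contains $P$}.

\begin{lemma}\label{lem:tight}
If there is a solution, then there is a solution $(c_1,c_2)$ with $\delta=|c_1c_2|>0$ and points $a_1,a_2\in P$ such that $|a_ic_i|=r$ and $|a_ic_{3-i}|^2\geq r^2+\delta^2$ for $i=1,2$.
\end{lemma}
\begin{proof}
Take the coloring of some solution, with red set $R$ and blue set $B$.
Choose $c_1$ and $c_2$ in the compact sets $\calI(R)$ and $\calI(B)$, respectively, as close together as possible.
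Then $\delta>0$, since no single disk contains $P$.
If every red point $a$ on $C(c_1)$ satisfied $\langle a-c_1,c_2-c_1\rangle>0$, we could move $c_1$ slightly toward $c_2$ without leaving $\calI(R)$.
So some red point $a_1$ on $C(c_1)$ has $\langle a_1-c_1,c_2-c_1\rangle\leq 0$, which gives $|a_1c_2|^2\geq r^2+\delta^2$.
The argument for $a_2$ is symmetric.
\end{proof}

For the analysis, suppose that a solution exists.
Fix $c_i$, $a_i$, and $\delta$ as in Lemma~\ref{lem:tight}, and write $D_i=D(c_i)$.
The algorithm does not know the centers $c_i$, but it can guess them roughly from the constant-size grid
\[
G=\bigl\{\,p+\tfrac r8(s,t)\ :\ p\in\{p_0,q_0\},\ s,t\in\{-8,-7,\dots,8\}\,\bigr\}.
\]
Indeed, $c_i$ is good, so it is within distance $r$ of $p_0$ or $q_0$.
Hence some $g_i\in G$ has $|g_ic_i|<r/8$.

For distinct $a,p\in P$, the set $C(a)\cap D(p)$ is empty or a closed arc shorter than a semicircle, possibly a single point.
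Its endpoints are the points of $C(a)\cap C(p)$, and we call them \emph{vertices} on $C(a)$.

\begin{observation}\label{obs:rotate}
Unless $P\cap D_i=\{a_i\}$, there is a vertex $v_i$ on $C(a_i)$ with $P\cap D_i\subseteq D(v_i)$.
In particular, $v_i$ is good.
\end{observation}
\begin{proof}
The center $c_i$ lies on the arc $C(a_i)\cap D(p)$ for every $p\in (P\cap D_i)\setminus\{a_i\}$.
Move it clockwise along $C(a_i)$, stopping as soon as it is at an endpoint of one of these arcs.
\end{proof}

\subsection{The Distant Case}
\label{sec:dist}

This is the case $\delta>3r/4$.
For $g\in G$, let $A_g=\{a\in P: |ag|>9r/8\}$.
For each $g\in G$ and each $p\in P$ with $A_g\setminus\{p\}\neq\emptyset$, we compute
\[
J(g,p)=\bigcap_{a\in A_g\setminus\{p\}}\bigl(C(p)\cap D(a)\bigr).
\]
The arcs being intersected are shorter than semicircles, so $J(g,p)$ is empty or a single arc, and it is found in $O(n)$ time.
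Let $L_1$ be the set of endpoints of all the arcs $J(g,p)$.
It has $O(n)$ points and takes $O(n^2)$ time to compute.

\begin{lemma}\label{lem:dist}
If $\delta>3r/4$ and $P\cap D_i\neq\{a_i\}$, then $v_i\in L_1$.
\end{lemma}
\begin{proof}
Let $g=g_{3-i}$.
A point of $A_g$ is at distance more than $r$ from $c_{3-i}$, so it lies in $D_i$.
Thus $A_g\subseteq D(v_i)$.
Also, $|a_ic_{3-i}|\geq\sqrt{r^2+\delta^2}>5r/4$, so $a_i\in A_g$.

Since $v_i$ is a vertex on $C(a_i)$, it lies on $C(p)$ for some $p\in P\setminus\{a_i\}$.
Then $v_i\in J(g,p)$, because $A_g\subseteq D(v_i)$.
Moreover, $v_i$ is an endpoint of the arc $C(p)\cap D(a_i)$, which contains $J(g,p)$.
Hence $v_i$ is an endpoint of $J(g,p)$.
\end{proof}

\subsection{The Nearby Case}
\label{sec:near}

This is the case $\delta\leq 3r/4$.
For each $g\in G$, we sort $P$ counterclockwise by direction from $g$.
Ties are broken arbitrarily, and a point equal to $g$ is given an arbitrary direction.
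A \emph{run} around $g$ is a set of points that are consecutive in this cyclic order.

\begin{lemma}\label{lem:runs}
If $\delta\leq 3r/4$, then $P$ can be partitioned into two runs $Q_1,Q_2$ around $g_1$ such that $a_i\in Q_i\subseteq D_i$ for $i=1,2$.
\end{lemma}
\begin{proof}
We have $|g_1c_1|<r/8$ and $|g_1c_2|<7r/8$, so $g_1$ is interior to both disks.
A ray from $g_1$ therefore meets each disk in an initial segment, whose length varies continuously with the direction.
The two lengths are equal only for the two rays through the points of $C(c_1)\cap C(c_2)$.
These rays cut the plane into two sectors; we give one of the rays to each sector.
By continuity, the same disk has the longer segment throughout the interior of a sector, so this disk contains all points of $P$ in the sector.
The two sectors yield different disks, since neither disk contains $P$.
This gives runs $Q_i\subseteq D_i$.
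Finally, $a_i\notin D_{3-i}$ by Lemma~\ref{lem:tight}, so $a_i\in Q_i$.
\end{proof}

Fix $g\in G$.
For $a\in P$ and a vertex $v$ on $C(a)$, let $Q(a,v)$ be the maximal run around $g$ that contains $a$ and lies in $D(v)$.
It is not all of $P$, so it has a first point and a last point.

For one point $a$, we find all good vertices $v$ on $C(a)$, with the first and last points of their runs, in $O(n\log n)$ time.
Sort the vertices and move $v$ once around $C(a)$.
Maintain the points of $P\setminus D(v)$ in a balanced search tree, ordered around $g$, and maintain the number of pairs with no point in $D(v)$.
At each vertex, first process the points that enter $D(v)$, then inspect $v$, and then process the points that leave.
The vertex is good exactly when the counter is zero, and $Q(a,v)$ consists of the points strictly between the cyclic predecessor and successor of $a$ in the tree.
Each point enters and leaves at most once, at the cost of a tree update and a scan of the pairs containing it.
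This proves the time bound.

We do this for all $a\in P$.
For each $p\in P$, among the runs $Q(a,v)$ with $v$ good and with first point $p$, we select a longest one, if there is any, and keep its vertex $v$.
Let $L_2$ be the set of vertices kept, over all $g\in G$.
It has $O(n)$ points and takes $O(n^2\log n)$ time to compute.

\begin{lemma}\label{lem:near}
If $\delta\leq 3r/4$ and $P\cap D_i\neq\{a_i\}$, then $Q_i\subseteq D(v)$ for some good $v\in L_2$.
\end{lemma}
\begin{proof}
Take $g=g_1$.
The run $Q_i$ contains $a_i$ and lies in $D(v_i)$, so $Q_i\subseteq Q(a_i,v_i)$.
Since $v_i$ is good, we selected a run that has the same first point as $Q(a_i,v_i)$ and is at least as long.
That run contains $Q_i$, and its vertex is in $L_2$.
\end{proof}

\subsection{Searching the List and Computing $r^*$}
\label{sec:search}

\begin{lemma}\label{lem:decide}
Given $r>0$, we can find a solution of radius $r$, or report that there is none, in $O(n^2\log n)$ time.
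\end{lemma}
\begin{proof}
Let $L$ be the set of good centers in $P\cup L_1\cup L_2$.
There are $O(n)$ centers to check, and each takes $O(n)$ time.
For each $c\in L$, compute $\calI(P\setminus D(c))$ by Lemma~\ref{lem:hs}, and test every $c'\in L$ for membership in it.
This takes $O(n\log n)$ time for each $c$.
By Lemma~\ref{lem:good}, a test succeeds exactly when $(c,c')$ is a solution.

It remains to show that some test succeeds if a solution exists.
In the distant case let $Q_i=P\cap D_i$, and in the nearby case let $Q_i$ be as in Lemma~\ref{lem:runs}.
In both cases $Q_1\cup Q_2=P$.
For each $i$, the list $L$ has a center whose disk contains $Q_i$.
If $P\cap D_i=\{a_i\}$, then $a_i$ itself is good and is such a center; otherwise Lemma~\ref{lem:dist} or Lemma~\ref{lem:near} provides one.
These two centers pass the test.
\end{proof}

We now let $r$ vary.
We have $r^*=0$ exactly when every pair consists of $p_0$ and $q_0$, so assume $r^*>0$.
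For each ordered pair $e=(p,q)$ of distinct points of $P$, let $\nu_e$ be the unit normal pointing to the left of the directed line $pq$, and define
\[
w_e(r)=\frac{p+q}{2}+\nu_e\sqrt{\max\{0,\ r^2-|pq|^2/4\}}.
\]
For $r\geq |pq|/2$, the points $w_{(p,q)}(r)$ and $w_{(q,p)}(r)$ are the centers of the circles of radius $r$ through $p$ and $q$.

\begin{observation}\label{obs:meet}
There are $e,e'$ such that $w_e(r^*)=w_{e'}(r^*)$ but $w_e(r)\neq w_{e'}(r)$ for all $r>r^*$.
\end{observation}
\begin{proof}
In an optimal coloring, the smallest disk enclosing one of the color classes has radius $r^*$.
Its boundary contains two diametrically opposite points $p,q\in P$, or three distinct points $p,q,s\in P$.
In the first case, take $e=(p,q)$ and $e'=(q,p)$.
In the second case, the center of the disk equals $w_e(r^*)$ for an ordering $e$ of $\{p,q\}$, and equals $w_{e'}(r^*)$ for an ordering $e'$ of $\{p,s\}$.
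For $r>r^*$, the points $w_e(r)$ and $w_{e'}(r)$ lie on the bisectors of $pq$ and $ps$, at distance $r$ from $p$.
They are distinct, because the only common point of these bisectors is at distance $r^*$ from $p$.
\end{proof}

Apply Lemma~\ref{lem:cole} to the $N=O(n^2)$ coordinate functions of the points $w_e(r)$, with Lemma~\ref{lem:decide} as the oracle.
Each function has the form $\alpha+\beta\sqrt{\max\{0,r^2-h^2\}}$.
The breakpoints for two such functions are their two values of $h$ and the isolated zeros of their difference.
After squaring at most twice, these zeros are found among the roots of equations of degree at most two in $r^2$.
So the lemma applies, and returns $r_1<r^*\leq r_2$ in $O(n^2\log^2 n)$ time.

If $r^*<r_2$, then the two points of Observation~\ref{obs:meet}, which coincide at $r^*$, would coincide on all of $(r_1,r_2)$.
This is impossible, so $r^*=r_2$.
A last call to Lemma~\ref{lem:decide} gives two optimal disks, and the proof of Lemma~\ref{lem:good} gives the coloring.

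\begin{theorem}\label{thm:exact}
For any $n$ pairs of points in the plane, an optimal solution of the bichromatic 2-center problem can be computed deterministically in $O(n^2\log^2 n)$ time.
\end{theorem}

\section{The Approximation Algorithm}
\label{sec:approx}

Let $0<\varepsilon\leq 1$.
As in~\cite{Arkin,WangXue}, we round the input to a grid.
The use of the extreme points of each row, and the first of the two steps below, are taken from~\cite{WangXue}.
The simplification is in the second step, where the same device replaces their incremental construction.

\subsection{Reducing to a Grid}

In $O(n)$ time, compute the least radius $r_0$ for which $(p_0,q_0)$ is a solution, by trying both colorings of each pair.
In an optimal coloring, every point is within distance $2r^*$ of the point of $(p_0,q_0)$ that has its color.
Hence $r^*\leq r_0\leq 2r^*$, and we may assume $r_0>0$.
Let $k=\lceil 8/\varepsilon\rceil$ and scale the plane so that $r_0=k$.
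Then $r^*\leq k$ and $\varepsilon r^*\geq 4$.

Round every input point to a nearest integer point, obtaining pairs $S'$ with point set $P'$.
Let $X$ be the set of integers within $k+1$ of the $x$-coordinate of $p_0$ or of $q_0$.
Define $Y$ in the same way for $y$-coordinates, and let $Z=X\times Y$.
Thus $Z$ has $O(k)$ rows of $O(k)$ points each.
Let $\rho$ be the least positive integer such that $S'$ has a solution of radius $\rho$ with both centers in $Z$.

\begin{lemma}\label{lem:round}
We have $P'\subseteq Z$ and $\rho\leq k+2$.
Any solution for $S'$ of radius $\rho$ is a solution for $S$ of radius $\rho+1\leq(1+\varepsilon)r^*$.
\end{lemma}
\begin{proof}
The input points and the two optimal centers are within distance $k$ of $p_0$ or $q_0$, so they round to points of $Z$.
Rounding moves a point by less than $1$.
Hence the rounded centers form a solution for $S'$ of radius $r^*+2$, and $\rho\leq\lceil r^*+2\rceil\leq k+2$.
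Undoing the rounding of the input requires radius at most $\rho+1<r^*+4\leq(1+\varepsilon)r^*$.
\end{proof}

\subsection{An Algorithm on the Grid}

The \emph{outline} of a set $W\subseteq Z$ consists of its leftmost and rightmost points in each row.
It has $O(k)$ points, and by convexity a disk contains $W$ if and only if it contains the outline.
Lemma~\ref{lem:hs} therefore gives the following.

\begin{observation}\label{obs:outline}
Given $r$ and the outline of $W\subseteq Z$, we can compute in $O(k\log k)$ time the intervals in which $\calI_r(W)$ meets the lines of all the rows.
\end{observation}

For $p\in P'$, let $T_p$ be the set of points paired with $p$ in $S'$.
One scan of $S'$, using a table indexed by a point of $Z$ and a row, finds the outlines of all the sets $T_p$ in $O(n+k^3)$ time.
We also store the points of $P'$ in each row in sorted order.

\begin{lemma}\label{lem:grid}
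After this preprocessing, given $r>0$, we can find a solution for $S'$ of radius $r$ with both centers in $Z$, or report that there is none, in $O(k^3\log k)$ time.
\end{lemma}
\begin{proof}
First we find the centers in $Z$ that are good for $S'$.
A center is good if and only if it lies in $D(p)\cup\calI(T_p)$ for every $p\in P'$.
Each of these $O(k^2)$ sets meets the line of a row in at most two disjoint intervals, and Observation~\ref{obs:outline} gives all the intervals in $O(k^3\log k)$ time.
In each row, we sort the $O(k^2)$ endpoints and scan them, counting the intervals that contain each point of the row.
The good centers are the points whose count is $|P'|$.

Second, for each good $c\in Z$, we look for a good point of $Z$ in $\calI(P'\setminus D(c))$; by Lemma~\ref{lem:good}, this is exactly what is needed.
Since $D(c)$ meets each row in an interval, the outline of $P'\setminus D(c)$ is found by $O(1)$ binary searches per row.
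Observation~\ref{obs:outline} then gives one interval per row, and another binary search finds a good center in that interval if there is one.
This takes $O(k\log k)$ time for each of the $O(k^2)$ choices of $c$.
\end{proof}

A binary search over $\{1,\dots,k+2\}$ finds $\rho$ with $O(\log k)$ calls to Lemma~\ref{lem:grid}.
By Lemma~\ref{lem:round}, we obtain the following.

\begin{theorem}\label{thm:approx}
For any $n$ pairs of points in the plane, a $(1+\varepsilon)$-approximate solution of the bichromatic 2-center problem can be computed deterministically in $O(n+(1/\varepsilon)^3\log^2(1/\varepsilon))$ time.
\end{theorem}

\end{document}
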